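# On the Resilience of Shamir's Scheme to Quantum Leakage and Pairwise Entanglement

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Shamir's secret sharing over prime fields when each of its $n$ shares leaks a fixed number of qubits. Security was known only for reconstruction rates $t/n$ above, or barely below, one half. The case of small constant rates was open even for one unentangled qubit per share.

We prove exponential security at every positive rate, for every prime $p>n$ and all evaluation points. The result holds even if every pair of leaking devices shares unlimited entanglement and the adversary holds a purification of their state. For $d$-dimensional leakage, the advantage is at most $\kappa(d^2)^{t/2}e^{o(n)}$, where $\kappa(K)=\frac K\pi\sin\frac\pi K$. This exponent is optimal within a factor of two. We determine the exact exponent when the devices are independent, and also when they leak one classical bit and all entanglement is bipartite.

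The proof extends a recent inverse theorem of Zhang, Wang, and Kong from products of scalar functions to tensor networks on arbitrary graphs, with constants independent of all dimensions.

## 1 Introduction

In Shamir's scheme [13], any $t$ of the $n$ shares determine the secret, while any $t-1$ are independent of it. A side-channel attacker may instead learn a little about every share. Benhamouda, Degwekar, Ishai, and Rabin [3] conjectured that, over prime fields, one leaked bit per share is harmless at every constant rate $t/n$. Zhang, Wang, and Kong [16] recently proved this conjecture.

Batra, Kitagawa, Nishimaki, and Yamakawa [1] introduced the quantum version. Each device sends a short quantum message that depends on its share, and the adversary measures all the messages together. They proved security for one unentangled qubit per share at rates above approximately $0.7334$. Essayag and Zabokritskiy [5] lowered this rate to $1/2-5\cdot10^{-10}$ and left the following question open.

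**Question 1.** Is Shamir's scheme resilient to quantum local leakage at every positive rate?

Entanglement between devices cannot be unrestricted, because a GHZ state on $t$ devices gives constant advantage [1]. Batra et al. therefore also asked about the number of entangled devices and the structure of their entanglement.

**Question 2.** At a given rate, what fraction of the devices may be arbitrarily entangled?

For structure, a basic test is the complete network, in which every pair of devices shares its own state. Communication would turn this resource into a GHZ state, and no two of its devices are independent.

**Question 3.** Does security survive unlimited entanglement between every pair of devices?

### 1.1 Our Contributions

We settle these questions for every fixed leakage dimension $d$.

**Resilience at every rate.** For every constant $c>0$ and $t\ge cn$, the advantage is exponentially small, even on the complete network (Theorem 12). The shared states may have any finite dimension, and the adversary may hold their purifications.

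**Entangled coalitions.** At rate $R$, any fixed fraction $\alpha<R$ of the devices may additionally be entangled in an arbitrary way (Corollary 13). The GHZ attack shows that this threshold is optimal.

**Sharp exponents.** Table 1 lists the bounds. For one classical bit per share, pairwise entanglement raises the optimal advantage from $(2/\pi)^t$ [16] to $(1/\sqrt2)^t$, up to subexponential factors (Theorem 14).

| Resource | Leakage | Rates previously covered [5] | Optimal advantage at every rate |
|---|---|---|---|
| Unentangled | dimension $d$ | $>1/2$; slightly less for $d=2$ | $\kappa(d)^t$ |
| Product marginal | dimension $d$ | $>1/2$ | $\kappa(d^2)^t$ |
| Pairwise network | dimension $d$ | none for the complete graph | between $\kappa(d^2)^t$ and $\kappa(d^2)^{t/2}$ |
| Strictly pairwise | one classical bit | none for the complete graph | $2^{-t/2}$ |

*Table 1. Bounds up to factors $e^{o(n)}$. The resources are defined in Section 3.2.*

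**Proof ideas.** Following [16], we approximate each device's behavior by a short sum of polynomial phases in its share. Entanglement creates two difficulties.

1. **Structured terms.** Their trace norms no longer factor over devices. We express each norm as a fidelity and apply local measurements. Finner's inequality then recovers factorization up to a square root.
2. **Error terms.** These are tensor networks of unbounded dimension, to which the scalar inverse theorem does not apply. We truncate each tensor to bounded rank. Every discarded piece is small in one of a constant number of contraction orders, and proving this uses the independence of only $t-1$ shares.

After related work and preliminaries, Section 4 develops these two tools. Section 5 applies them, and Section 6 lists open problems.

## 2 Related Work

**Classical Leakage.** The repair schemes of Guruswami and Wootters [9] give attacks in small characteristic. Over prime fields, Sun and Wootters [14] and Nguyen [11] crossed rate one half using list recovery. Zhang, Wang, and Kong [16] reached every positive rate for one-bit leakage. We use two results of their preprint as black boxes (Propositions 2 and 3), and our Theorem 10 follows the outline of their proof.

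**Quantum Leakage.** Essayag and Zabokritskiy [5] determined the exponent for independent devices above rate one half. We adapt their one-device estimate and reuse their attack. For networks with a fraction $b_0$ of pairwise nonadjacent devices, they obtain security at rates above $1-b_0/2$ by revealing the other shares. Our argument places no condition on the graph.

**Simultaneous Messages.** Local leakage is a simultaneous message protocol whose referee is the adversary. For unentangled messages, Gavinsky, Ito, and Wang [8] use the factorization of parity distinguishability over players. Montealegre, Rapaport, and Valenzuela [10] combine it with a character expansion of the conditioned messages. Lemma 6 is a substitute for that factorization in entangled networks.

**Quantum Networks.** Renou et al. [12] proved Finner's inequality [6] for bipartite quantum sources. We derive the form we need by interpolating weighted norms, as in Beigi [2]. Our rank truncation uses the multilinear singular value decomposition [4].

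## 3 Preliminaries

Throughout, $p>n$ is prime, $e_p(z)=e^{2\pi i z/p}$, and logarithms are natural. Expectations over finite sets are uniform. Asymptotic notation refers to $n\to\infty$ with the stated constants fixed. It is uniform in the prime, code, states, channels, and register dimensions.

### 3.1 Quantum Information Basics

All Hilbert spaces are finite-dimensional. We write $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|_\infty$ for the trace, Hilbert–Schmidt, and operator norms. Fidelity is $\operatorname{Fid}(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$.

We use the following standard facts [15]. Channels do not increase the trace norm of any operator. Every positive semidefinite $Y$ on $G\otimes G'$ satisfies
$$Y\preceq(\dim G)\,I_G\otimes\operatorname{Tr}_G Y. \tag{1}$$
For unit vectors $\xi,\xi'\in G\otimes G'$ with marginals $\xi_G,\xi'_G$, Uhlmann's theorem gives
$$\big\|\operatorname{Tr}_G|\xi\rangle\langle\xi'|\big\|_1=\operatorname{Fid}(\xi_G,\xi'_G). \tag{2}$$
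The fidelity of two states is the minimum, over measurements, of $\sum_y\sqrt{\mu(y)\nu(y)}$, where $\mu,\nu$ are their outcome distributions [7].

For a state $\rho$, put $\|Y\|_\rho=\|\rho^{1/4}Y\rho^{1/4}\|_2$. Then $\|Y^\dagger\|_\rho=\|Y\|_\rho$, and Cauchy–Schwarz gives
$$\|Y\|_\rho^2\le\|Y\rho^{1/2}\|_2\,\|\rho^{1/2}Y\|_2\le\|Y\|_\infty^2. \tag{3}$$

### 3.2 Sharing and Leakage Models

An *affine Reed–Solomon code* of length $n$ and dimension $k\le n$ is a set
$$C=\{(u_i+w_iQ(\alpha_i))_{i\in[n]}:\deg Q<k\}\subseteq\mathbb F_p^n,$$
where the $\alpha_i$ are distinct and the $w_i$ are nonzero. We call it simply a *code*. The whole space $\mathbb F_p^n$ is a code of dimension $n$.

If $X$ is uniform on $C$ and $|J|\le k$, then $X_J$ is uniform. Conditioned on $X_J$, the remaining coordinates are uniform on a code of dimension $k-|J|$. To see this, write $Q$ as a fixed interpolant plus a multiple of $\prod_{j\in J}(T-\alpha_j)$.

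The Shamir shares of a secret $a$, at distinct nonzero points $\alpha_i$, are uniform on the code
$$C_a=\{(a+\alpha_iQ(\alpha_i))_i:\deg Q<t-1\}.$$

**Definition 1 (Leakage Strategy).** Device $i$ holds a register $A_i$, and the adversary holds $E$. Their joint state $\Psi$ is independent of the secret and shares. On share $x$, device $i$ applies a channel $\Lambda_i(x)$ from $A_i$ to $\mathbb C^d$. The adversary receives
$$\omega(x_1,\dots,x_n)=\Big(\bigotimes_i\Lambda_i(x_i)\otimes\mathrm{id}_E\Big)(\Psi).$$
Its advantage is
$$\operatorname{Adv}=\max_{a,b}\tfrac12\big\|\mathbb E_{C_a}\omega-\mathbb E_{C_b}\omega\big\|_1.$$

Let $\Omega$ be the marginal of $\Psi$ on the devices, and $\rho_i$ its marginal on $A_i$. We consider four resources.

- **Unentangled:** all initial registers are trivial.
- **Product marginal:** $\Omega=\bigotimes_i\rho_i$, and $\Psi$ is any extension of $\Omega$.
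- **Pairwise network:** $A_i=\bigotimes_{j\ne i}A_{ij}$ and $\Omega=\bigotimes_{i<j}\Omega_{ij}$, where $\Omega_{ij}$ is any state on $A_{ij}A_{ji}$. Again, $\Psi$ is any extension.
- **Strictly pairwise:** $\Psi$ itself is a tensor product of bipartite states among the $n+1$ participants, including the adversary.

Pairwise networks contain the other three classes, since an independent local register can be absorbed into any $A_{ij}$. By convexity, all our upper bounds also allow public randomness to select the strategy. We restrict each $A_{ij}$ to the support of its marginal $\rho_{ij}$, so that $\rho_{ij}$ is invertible.

### 3.3 Polynomial Phases

Let $\mathcal P_s$ be the set of polynomials over $\mathbb F_p$ with degree at most $s$ and zero constant term. For a function $f$ from $\mathbb F_p$ to a complex vector space, define
$$\widehat f(P)=\mathbb E_x\,e_p(-P(x))f(x).$$
A scalar or Hilbert-valued function is *$\eta$-uniform* if $\|\widehat f(P)\|\le\eta$ for every $P\in\mathcal P_s$.

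For $p>s$, Weil's bound gives $|\mathbb E_xe_p(P(x))|\le s/\sqrt p$ for nonzero $P\in\mathcal P_s$. The Gram matrix of $R$ distinct phases therefore has norm at most $1+Rs/\sqrt p$. Hence a Hilbert-valued $f$ with $\|f(x)\|\le1$ satisfies
$$\sum_{j=1}^R\|\widehat f(P_j)\|^2\le1+Rs/\sqrt p \tag{4}$$
for distinct $P_1,\dots,P_R\in\mathcal P_s$.

In the next two results, fix $s\ge1$ and $\sigma>1/(s+1)$, and let $C$ be any code of length $n$ and dimension at least $\sigma n$. They are proved in [16] for Reed–Solomon codes. Both statements are invariant under invertible affine changes of each coordinate.

**Proposition 2 (Scalar Inverse Theorem [16, Theorem 6]).** *For all $M,\tau>0$ there is $\eta>0$ such that the following holds for large $n$. If $h_i:\mathbb F_p\to\mathbb C$ satisfy $|h_i|\le1$, and at least $\tau n$ of them are $\eta$-uniform, then*
$$\Big|\mathbb E_{X\in C}\prod_i h_i(X_i)\Big|\le e^{-Mn}.$$

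**Proposition 3 (Counting Phase Tuples [16, Proposition 5]).** *Fix $L,M>0$, and let $\mathcal S_i\subseteq\mathcal P_s$ have size at most $L$. Put*
$$b_C(\mathbf P)=\mathbb E_{X\in C}\,e_p\Big(\sum_iP_i(X_i)\Big).$$
*At most $e^{o(n)}$ tuples $\mathbf P\in\prod_i\mathcal S_i$ satisfy $|b_C(\mathbf P)|\ge e^{-Mn}$.*

Taking $M>\log L$ yields
$$\sum_{\mathbf P\in\prod_i\mathcal S_i}|b_C(\mathbf P)|\le e^{o(n)}. \tag{5}$$

## 4 Two Tools for Pairwise Networks

### 4.1 Networks as Tensor Contractions

Take Hilbert spaces $\mathcal H_{ij}$ for $i\ne j$, and put $\mathcal H_i=\bigotimes_{j\ne i}\mathcal H_{ij}$. For $i<j$, let $\beta_{ij}$ be a bilinear form of norm at most one on $\mathcal H_{ij}\times\mathcal H_{ji}$. The associated *network form* is
$$Z(v_1,\dots,v_n)=\Big(\bigotimes_{i<j}\beta_{ij}\Big)(v_1\otimes\cdots\otimes v_n),\qquad v_i\in\mathcal H_i.$$

For $I\subseteq[n]$, let $Z_I$ be the tensor obtained from $\bigotimes_{i\in I}v_i$ by contracting the edges inside $I$. Thus $Z_\emptyset=1$ and $Z_{[n]}=Z$. For a random $v\in\mathcal H_i$ and $i\notin I$, let $R_I(v)$ be the marginal of $\mathbb E|v\rangle\langle v|$ on $\bigotimes_{j\in I}\mathcal H_{ij}$.

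**Lemma 4 (Adding a Vertex).** *For $i\notin I$, we have $\|Z_{I\cup\{i\}}\|\le\|v_i\|\,\|Z_I\|$. If the vectors are random and $v_i$ is independent of $(v_j)_{j\in I}$, then*
$$\mathbb E\|Z_{I\cup\{i\}}\|^2\le\|R_I(v_i)\|_\infty\,\mathbb E\|Z_I\|^2.$$

*Proof.* View $v_i$ as a matrix $V$ whose rows correspond to $\bigotimes_{j\in I}\mathcal H_{ij}$. View $Z_I$ as a matrix $W$ whose columns correspond to $\bigotimes_{j\in I}\mathcal H_{ji}$. Then $Z_{I\cup\{i\}}=WBV$, where $B$ is the tensor product of the matrices of the relevant edge forms. Since $\|B\|_\infty\le1$, the first claim follows. For the second, $\mathbb EVV^\dagger=R_I(v_i)$, so
$$\mathbb E_V\|WBV\|_2^2=\operatorname{Tr}\big(WBR_I(v_i)B^\dagger W^\dagger\big)\le\|R_I(v_i)\|_\infty\|W\|_2^2.\qquad\square$$

**Lemma 5 (Network Representation).** *For every pairwise network there is a network form $Z$, on the spaces $\mathcal H_i=\mathrm L(A_i)$ with the Hilbert–Schmidt norm, such that*
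$$\operatorname{Tr}\Big(\Omega\bigotimes_iY_i\Big)=Z\big(\rho_1^{1/4}Y_1\rho_1^{1/4},\dots,\rho_n^{1/4}Y_n\rho_n^{1/4}\big).$$
*In particular, this quantity has modulus at most $\prod_i\|Y_i\|_{\rho_i}$.*

*Proof.* Fix an edge and write $\rho=\rho_{ij}$ and $\pi=\rho_{ji}$. For operators $Y,Y'$, consider
$$g(z)=\operatorname{Tr}\Big[\Omega_{ij}\big(\rho^{-z/2}Y\rho^{-(1-z)/2}\otimes\pi^{-(1-z)/2}Y'\pi^{-z/2}\big)\Big].$$
Cauchy–Schwarz bounds $|\operatorname{Tr}\Omega_{ij}(a\otimes b)|$ by both
$$\|a\rho^{1/2}\|_2\|\pi^{1/2}b\|_2\qquad\text{and}\qquad\|\rho^{1/2}a\|_2\|b\pi^{1/2}\|_2.$$
These give $|g(z)|\le\|Y\|_2\|Y'\|_2$ on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$, respectively. The function $g$ is analytic and bounded between them. By the three-lines theorem, $\beta_{ij}(Y,Y')=g(1/2)$ has norm at most one.

Since $\rho_i=\bigotimes_j\rho_{ij}$, the stated identity holds when each $Y_i$ is a tensor product over edges. Multilinearity extends it to all operators. Lemma 4 gives the bound. $\square$

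Suppose each device measures a POVM $\{N_{i,y}\}$ and obtains $y_i$. For a real function $g_i$, the operator $Y_i=\sum_yg_i(y)N_{i,y}$ satisfies $Y_i^2\preceq\sum_yg_i(y)^2N_{i,y}$. Lemma 5 and (3) thus give the quantum Finner inequality [12]:
$$\mathbb E\prod_i g_i(y_i)\le\prod_i\big(\mathbb E\,g_i(y_i)^2\big)^{1/2}. \tag{6}$$

### 4.2 Factorization up to a Square Root

**Lemma 6 (Network Factorization).** *Let $\Theta_i=\mathbb E_x\varphi_i(x)\Lambda_i(x)$, where $|\varphi_i(x)|=1$ and the channels have arbitrary output spaces. Let $\psi_i$ purify $\rho_i$, and put $f_i=\|(\Theta_i\otimes\mathrm{id})(\psi_i)\|_1$. For every pairwise network,*
$$\Big\|\Big(\bigotimes_i\Theta_i\otimes\mathrm{id}_E\Big)(\Psi)\Big\|_1\le\prod_i f_i^{1/2}.$$
*For a product marginal, the bound improves to $\prod_if_i$.*

*Proof.* Every extension of $\Omega$ arises from a purification by a channel on $E$. We may therefore take $\Psi$ to be any purification. For a product marginal, choose $\bigotimes_i\psi_i$ and use multiplicativity of the trace norm.

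**Passing to the Environments.** Let $V_{i,x}$ be Stinespring isometries for the channels $\Lambda_i(x)$, with a common environment for each $i$. Define the isometries
$$W_i=p^{-1/2}\sum_x\varphi_i(x)|x\rangle\otimes V_{i,x},\qquad W_i'=p^{-1/2}\sum_x|x\rangle\otimes V_{i,x}.$$
Let $G_i$ consist of the $x$ register and the environment. Then $\Theta_i(Y)=\operatorname{Tr}_{G_i}(W_iYW_i'^\dagger)$.

Let $\mathcal N_i$ and $\mathcal N_i'$ be the channels that apply $W_i$ and $W_i'$, respectively, and retain only $G_i$. By (2), the norm in the statement equals
$$\operatorname{Fid}\Big(\big(\textstyle\bigotimes_i\mathcal N_i\big)(\Omega),\big(\bigotimes_i\mathcal N_i'\big)(\Omega)\Big).$$
Likewise, $f_i=\operatorname{Fid}(\mathcal N_i(\rho_i),\mathcal N_i'(\rho_i))$.

**Measuring Locally.** On each $G_i$, choose a measurement whose outcome distributions $\mu_i,\nu_i$ satisfy $\sum_y\sqrt{\mu_i(y)\nu_i(y)}=f_i$. Let $\mu,\nu$ be the two joint outcome distributions. Both arise from local measurements of $\Omega$, so both satisfy (6). For positive functions $g_i$, the global fidelity is consequently at most
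$$\sum_y\sqrt{\mu(y)\nu(y)}\le\Big(\mathbb E_\mu\prod_ig_i\Big)^{1/2}\Big(\mathbb E_\nu\prod_ig_i^{-1}\Big)^{1/2}\le\prod_i\big(\mathbb E_{\mu_i}g_i^2\cdot\mathbb E_{\nu_i}g_i^{-2}\big)^{1/4}.$$
Take $g_i^4=(\nu_i+\varepsilon)/(\mu_i+\varepsilon)$. Each local expectation is at most $\sum_y\sqrt{(\mu_i(y)+\varepsilon)(\nu_i(y)+\varepsilon)}$, which tends to $f_i$ as $\varepsilon\to0$. $\square$

### 4.3 A Dimension-Free Inverse Theorem

**Theorem 7 (Network Inverse Theorem).** *Fix $c\in(0,1]$ and $s=\lceil2/c\rceil$. For all $M,\tau>0$ there is $\eta>0$ such that the following holds for large $n$. Let $C$ be a code of dimension $k\ge cn$, and let $Z$ be any network form. If $v_i:\mathbb F_p\to\mathcal H_i$ satisfy $\|v_i(x)\|\le1$, and at least $\tau n$ of them are $\eta$-uniform, then*
$$\big|\mathbb E_{X\in C}Z(v_1(X_1),\dots,v_n(X_n))\big|\le e^{-Mn}.$$

*Proof sketch.* Divide the vertices into a constant number of blocks, so small that the shares in any two are independent. Split each tensor into a bounded-rank part and remainders, each with a small marginal on one group of edges. If a term contains many remainders, then many have the same type. A suitable contraction order gains a small factor at each of them. If it contains few, condition on their shares and expand the rest into scalar products.

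*Proof.* Put $q=\lceil3/c\rceil$ and $\varepsilon=\min\{c,\tau\}/2$. Choose $\theta\in(0,1)$ such that
$$(q+2)\,\theta^{\varepsilon/(2q(q+1))}\le e^{-(M+1)}. \tag{7}$$
For large $n$, partition $[n]$ into $q$ blocks of size at most $k/2$.

**Truncating the Tensors.** Fix a vertex $i$ in a block $B$. Partition the other vertices into
$$I_1=\{j\in B:j<i\},\qquad I_2=\{j\in B:j>i\},$$
and the remaining blocks $I_3,\dots,I_{q+1}$, listed in the same order for every $i\in B$.

Set $\theta_1=\theta_2=\theta$ and $\theta_g=\theta^2$ for $g\ge3$. Regard $v_i$ as a random vector with uniform argument. Let $\Pi_g$ project onto the eigenvectors of $R_{I_g}(v_i)$ with eigenvalue above $\theta_g$. This marginal has trace at most one, so $\operatorname{rank}\Pi_g\le1/\theta_g$.

The projectors act on different tensor factors. Define
$$v_i^{(0)}=\Pi_1\cdots\Pi_{q+1}v_i,\qquad v_i^{(g)}=\Pi_1\cdots\Pi_{g-1}(I-\Pi_g)v_i\quad(1\le g\le q+1).$$
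These functions sum to $v_i$, and each has pointwise norm at most one. The function $v_i^{(0)}$ takes values in a subspace of dimension at most $r=\theta^{-2(q+1)}$.

Projecting a factor that is traced out can only decrease a marginal. Hence
$$\|R_{I_g}(v_i^{(g)})\|_\infty\le\theta_g\qquad(g\ge1). \tag{8}$$
For $g\ge3$, the first factor of $v_i^{(g)}$ lies in the range of $\Pi_1$. By (1),
$$\|R_{I_1\cup I_g}(v_i^{(g)})\|_\infty\le\theta^{-1}\theta^2=\theta. \tag{9}$$

Expand $Z$ into $(q+2)^n$ terms, indexed by labels $g_i\in\{0,\dots,q+1\}$. For a given term, let $S=\{i:g_i\ne0\}$.

**Terms with Many Remainders.** Suppose $|S|>\varepsilon n$. Some block $B$ has at least $\varepsilon n/(q(q+1))$ vertices with the same nonzero label $g$. Begin the contraction as follows.

- If $g=1$, add the vertices of $B$ in increasing order.
- If $g=2$, add them in decreasing order.
- If $g\ge3$, first add the block $I_g$, and then add $B$ in increasing order.

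This stage involves at most $k$ vertices, so their shares are independent and uniform. When a vertex of $B$ with label $g$ is added, its predecessors are exactly $I_1$, $I_2$, or $I_1\cup I_g$, respectively. Lemma 4, with (8) or (9), gives a factor at most $\theta$ in the expected squared norm.

Every other vertex, including those added after this stage, contributes at most one by the pointwise part of Lemma 4. The term therefore has second moment at most $\theta^{\varepsilon n/(q(q+1))}$. By (7), all such terms together contribute at most $e^{-(M+1)n}$.

**Terms with Few Remainders.** Suppose $|S|\le\varepsilon n$. For $i\notin S$, choose an orthonormal basis $(e_{i,a})_a$ of the range of $\Pi_1\cdots\Pi_{q+1}$. Then
$$v_i^{(0)}(x)=\sum_ah_{i,a}(x)e_{i,a},\qquad h_{i,a}(x)=\langle e_{i,a},v_i(x)\rangle.$$
We have $|h_{i,a}|\le1$, and $h_{i,a}$ is $\eta$-uniform whenever $v_i$ is. The term is a sum of at most $r^n$ expressions
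$$z_{\mathbf a}(X_S)\prod_{i\notin S}h_{i,a_i}(X_i),$$
where $|z_{\mathbf a}|\le1$ by Lemma 4.

Condition on $X_S$. The remaining code has length at least $n/2$ and rate at least $c/2>1/(s+1)$. At least $\tau n/2$ of the remaining functions are $\eta$-uniform. Choose $\eta$ from Proposition 2 with parameters $\sigma=c/2$, $\tau/2$, and
$$M'=2\big(M+1+\log(r(q+2))\big).$$
This is not circular, since $\theta$ and $r$ do not depend on $\eta$. Each expression has expectation of modulus at most $e^{-M'n/2}$, so these terms also contribute at most $e^{-(M+1)n}$ in total. Adding the two cases proves the theorem. $\square$

## 5 Leakage Resilience at Every Rate

### 5.1 Attacks

We first give the lower bounds in Table 1. The first two are due to [5].

**Proposition 8.** *Let $p$ be odd and $d\ge2$. There are strategies with the following advantages:*

1. *at least $\kappa(d)^t/2$, without entanglement;*
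2. *at least $\kappa(d^2)^t/2$, with a product marginal;*
3. *at least $2^{-\lceil t/2\rceil}$, with a strictly pairwise resource and one classical bit per device.*

*Proof.* A common affine substitution in the shares turns any two distinct secrets into $0$ and $(p-1)/2$. Multiplying $t$ shares by their Lagrange coefficients gives $y_1,\dots,y_t$, uniform subject to their sum being the new secret $a$. The two values of $\cos(2\pi a/p)$ differ by at least one.

Suppose each device can send one of $K$ labels. Rotate the $K$th roots of unity by an independent public uniform angle for each device, and let device $j$ name the point $u_j$ nearest to $e_p(y_j)$. Then $\mathbb Eu_j=\kappa(K)e_p(y_j)$, so
$$\mathbb E\operatorname{Re}\prod_ju_j=\kappa(K)^t\cos(2\pi a/p).$$
Some fixed choice of angles therefore gives advantage at least $\kappa(K)^t/2$. Take $K=d$, or $K=d^2$ by superdense coding to the adversary.

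For the last attack, pair the devices and give each pair $(|00\rangle+|11\rangle)/\sqrt2$. Device $j$ measures $\cos(2\pi y_j/p)\sigma_X+\sin(2\pi y_j/p)\sigma_Y$. The product of a pair's signs has mean $\cos(2\pi(y_i+y_j)/p)$. An unpaired device sends a sign with mean $\cos(2\pi y_j/p)$. Expanding the cosines, only the two terms with all frequencies equal survive averaging. The product of all signs thus has mean $2^{1-\lceil t/2\rceil}\cos(2\pi a/p)$. $\square$

### 5.2 Reduction to a Single Phase Term

For a linear map $\Theta:\mathrm L(A)\to\mathrm L(\mathbb C^d)$, define its *entries* $\Theta^{uv}\in\mathrm L(A)$ by
$$\langle u|\Theta(Y)|v\rangle=\operatorname{Tr}(\Theta^{uv}Y).$$
The entries of a channel have operator norm at most one. The following is a channel version of [16, Lemma 4], proved in Appendix A.

**Lemma 9 (Phase Approximation).** *For all $d,s$ and $\zeta\in(0,1)$ there is $L$ such that the following holds for large $p$. Given channels $\Lambda(x)$ with output dimension $d$ and an input state $\rho$, we can write $\Lambda=\Gamma+\Delta$, where:*

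1. *$\Gamma(x)=\sum_{P\in\mathcal S}w(P)e_p(P(x))\widehat\Lambda(P)$, with $\mathcal S\subseteq\mathcal P_s$, $|\mathcal S|\le L$, and $0\le w\le1$;*
2. *each $\Gamma(x)$ is a channel multiplied by a number in $[0,2]$;*
3. *$\|\widehat\Delta(P)^{uv}\rho^{1/2}\|_2\le2\zeta$ for all $P\in\mathcal P_s$ and all $u,v$.*

Call a strategy *$(\lambda,s)$-damped* if, for every $N\subseteq[n]$ and all nonzero $P_i\in\mathcal P_s$,
$$\Big\|\Big(\bigotimes_{i\in N}\widehat{\Lambda_i}(P_i)\otimes\mathrm{id}\Big)(\Psi)\Big\|_1\le\lambda^{|N|}. \tag{10}$$
Here the identity acts on $E$ and on the devices outside $N$.

**Theorem 10 (Reduction).** *Fix $c\in(0,1]$ and $d$, and put $s=\lceil2/c\rceil$. If a strategy on a pairwise network is $(\lambda,s)$-damped with $\lambda\in[1/2,1]$, then every code $C$ of dimension $k\ge cn$ satisfies*
$$\big\|\mathbb E_C\,\omega-\mathbb E_{\mathbb F_p^n}\,\omega\big\|_1\le\lambda^ke^{o(n)}.$$

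*Proof.* Fix $\tau\in(0,c/2)$ and put $M=2(1+\log(6d^2))$. Take $\eta<1$ from Theorem 7. Apply Lemma 9 to each $(\Lambda_i,\rho_i)$ with $\zeta=\eta^2$. Expand $\omega=\sum_{J\subseteq[n]}\omega_J$, where $\omega_J$ uses $\Delta_i$ for $i\in J$ and $\Gamma_i$ elsewhere.

**Discarding the Error Terms.** Let $|J|\ge\tau n$, and let $X$ be uniform on either $C$ or $\mathbb F_p^n$. In the basis of the $n$ outputs, $\mathbb E\omega_J(X)$ has $d^{2n}$ blocks. Each has the form
$$\operatorname{Tr}_{A_1\cdots A_n}(Y\Psi),\qquad Y=\mathbb E_X\bigotimes_iF_i(X_i),$$
where $F_i$ is an entry of $\Delta_i$ or $\Gamma_i$. In particular, $\|F_i(x)\|_\infty\le3$. The block has trace norm at most $\|Y\Psi^{1/2}\|_2=(\operatorname{Tr}\Omega Y^\dagger Y)^{1/2}$.

Let $X'$ be an independent copy of $X$. For fixed $X'$, put
$$v_i(x)=\tfrac19\rho_i^{1/4}F_i(X_i')^\dagger F_i(x)\rho_i^{1/4}.$$
Lemma 5 gives
$$\operatorname{Tr}\Omega Y^\dagger Y=9^n\,\mathbb E_{X'}\mathbb E_XZ(v_1(X_1),\dots,v_n(X_n)).$$
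By (3), $\|v_i(x)\|_2\le1$. For $i\in J$, (3) and Lemma 9 also give
$$\|\widehat{v_i}(P)\|_2^2\le\tfrac1{81}(3\cdot2\zeta)\cdot9\le\eta^2.$$
Theorem 7 now implies $\|\mathbb E\omega_J\|_1\le(3d^2)^ne^{-Mn/2}$. Summing over these $J$ and both distributions contributes at most $2e^{-n}$.

**Bounding the Structured Terms.** Let $|J|<\tau n$. The vector $X_J$ is uniform under both distributions, so fix $X_J=z$. Let $C'$ and $U'$ be the two conditional codes. Their rates are at least $c/2$. The difference of the conditional expectations of $\omega_J$ is
$$\sum_{\mathbf P\in\prod_{i\notin J}\mathcal S_i}\big(b_{C'}(\mathbf P)-b_{U'}(\mathbf P)\big)\Big(\prod_{i\notin J}w_i(P_i)\Big)T_{\mathbf P},$$
where
$$T_{\mathbf P}=\Big(\bigotimes_{i\in J}\Delta_i(z_i)\otimes\bigotimes_{i\notin J}\widehat{\Lambda_i}(P_i)\otimes\mathrm{id}_E\Big)(\Psi).$$

If at most $k-|J|$ of the $P_i$ are nonzero, the two averages $b_{C'}$ and $b_{U'}$ agree. For every other tuple, we use (10). Each $\widehat{\Lambda_i}(0)$ is a channel, and each $\Delta_i(z_i)$ is a combination of channels with total absolute weight at most three. Therefore
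$$\|T_{\mathbf P}\|_1\le3^{|J|}\lambda^{k-|J|}\le6^{\tau n}\lambda^k.$$
By (5), the conditional difference has norm at most $6^{\tau n}\lambda^ke^{o(n)}$, uniformly in $J$ and $z$.

**Combining the Bounds.** There are at most $e^{H(\tau)n}$ sets with $|J|<\tau n$, where $H$ is the binary entropy. The total is at most
$$\lambda^k\exp\big((H(\tau)+\tau\log6)n+o(n)\big)+2e^{-n}.$$
Since $e^{-n}\le\lambda^k$ and $\tau$ can be arbitrarily small, the theorem follows. $\square$

### 5.3 The Quantum Leakage Bound

It remains to bound the contribution of one device. The next estimate is proved for linear phases in [5].

**Lemma 11 (One Device).** *Fix $K\ge2$ and $s$. Let $\sigma(x)$ and $\gamma$ be states with $\sigma(x)\preceq K\gamma$ for all $x$. Then $\|\widehat\sigma(P)\|_1\le\kappa(K)+o(1)$ for every nonzero $P\in\mathcal P_s$.*

*Proof.* Choose a unitary $W=\sum_je^{i\vartheta_j}|j\rangle\langle j|$ with $\operatorname{Tr}(W\widehat\sigma(P))=\|\widehat\sigma(P)\|_1$. Put $a=\cos(\pi/K)$ and $h(u)=\max\{\cos u-a,0\}$. Since $\cos u\le a+h(u)$,
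$$\|\widehat\sigma(P)\|_1\le a+K\sum_j\langle j|\gamma|j\rangle\,\mathbb E_xh\big(\vartheta_j-2\pi P(x)/p\big).$$
Approximate $h$ uniformly by trigonometric polynomials and apply Weil's bound. Uniformly in $\vartheta_j$ and $P$, the expectation equals
$$\frac1{2\pi}\int_{-\pi}^{\pi}h(u)\,du+o(1)=\frac{\sin(\pi/K)}\pi-\frac aK+o(1).$$
Substitution proves the claim. $\square$

**Theorem 12 (Quantum Leakage at Every Rate).** *Fix $c\in(0,1]$ and $d\ge2$. For $cn\le t\le n$, every prime $p>n$, and all distinct nonzero evaluation points,*
$$\operatorname{Adv}\le e^{o(n)}\cdot\begin{cases}\kappa(d)^t&\text{for unentangled devices},\\ \kappa(d^2)^t&\text{for product marginals},\\ \kappa(d^2)^{t/2}&\text{for pairwise networks}.\end{cases}$$
*In each case, $\operatorname{Adv}\le e^{-\Omega(n)}$.*

*Proof.* Let $\psi_i$ purify $\rho_i$, and put $\sigma_i(x)=(\Lambda_i(x)\otimes\mathrm{id})(\psi_i)$. Its marginal $\pi_i$ on the purifying register does not depend on $x$. By (1),
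$$\sigma_i(x)\preceq d^2\big((I/d)\otimes\pi_i\big).$$
For an unentangled device, we instead have $\sigma_i(x)\preceq d\,(I/d)$.

Apply Lemma 11, and then Lemma 6 with identity channels outside $N$. For every fixed $s$, the strategy is $(\lambda,s)$-damped with
$$\lambda=\kappa(d)+o(1),\qquad\lambda=\kappa(d^2)+o(1),\qquad\text{or}\qquad\lambda=\kappa(d^2)^{1/2}+o(1),$$
respectively. These values lie in $[1/2,1)$ for large $n$.

Each $C_a$ has dimension $t-1\ge cn/2$. Theorem 10 places every $\mathbb E_{C_a}\omega$ within $\lambda^{t-1}e^{o(n)}$ of the same state $\mathbb E_{\mathbb F_p^n}\omega$. The triangle inequality finishes the proof. $\square$

**Corollary 13 (Entangled Coalitions).** *Fix $c>0$ and $d\ge2$, and let $|S|\le t-cn$. Suppose only that the marginal on the devices outside $S$ is a pairwise network. Then*
$$\operatorname{Adv}\le\kappa(d^2)^{(t-|S|)/2}e^{o(n)},$$
*even if the adversary receives the shares and registers of $S$.*

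*Proof.* Include the registers of $S$ in $E$. The shares $X_S$ are uniform for every secret. Conditioned on them, the other shares are uniform on a code of length $n-|S|\ge cn$ and dimension $t-1-|S|\ge cn-1$. Apply the preceding proof to these codes and average over $X_S$. $\square$

In particular, this covers the range $2R-1\le\alpha<R$ that [5] left open for a product marginal outside a coalition of size $\alpha n$.

### 5.4 The Exact Exponent for One Classical Bit

**Theorem 14.** *Fix $c>0$ and let $cn\le t\le n$. For strictly pairwise resources and one classical bit per device, the supremum of $\operatorname{Adv}$ is $2^{-t/2}e^{o(n)}$.*

*Proof.* Proposition 8 gives the lower bound. For the upper bound, write the POVM of device $i$ as $(I\pm O_i(x))/2$, where $O_i(x)$ is a Hermitian contraction. For nonzero $P\in\mathcal P_s$, we have $\widehat{O_i}(-P)=\widehat{O_i}(P)^\dagger$. Applying (4) to $P$ and $-P$ gives
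$$\|\widehat{O_i}(P)\|_{\rho_i}\le2^{-1/2}+o(1).$$
The two diagonal entries of $\widehat{\Lambda_i}(P)$ are
$$Y_{i,\pm}=\tfrac12\big(\mathbb E_xe_p(-P(x))\,I\pm\widehat{O_i}(P)\big),$$
and its other entries vanish. Hence $\|Y_{i,+}\|_{\rho_i}+\|Y_{i,-}\|_{\rho_i}\le2^{-1/2}+o(1)$.

Fix $N$ and polynomials as in (10). Merge the adversary and the devices outside $N$ into one vertex. Sources internal to that vertex contribute a tensor factor of trace norm one and can be removed. What remains is a pairwise network $\Psi'$ on $|N|+1$ vertices. Trace-norm duality and Lemma 5 bound the left side of (10) by
$$\sum_{m\in\{\pm\}^N}\sup_{\|W\|_\infty\le1}\Big|\operatorname{Tr}\Big[\Psi'\Big(W\otimes\bigotimes_{i\in N}Y_{i,m_i}\Big)\Big]\Big|\le\big(2^{-1/2}+o(1)\big)^{|N|}.$$
Theorem 10 gives the result. $\square$

## 6 Conclusion and Open Problems

Over prime fields, Shamir's scheme tolerates a fixed number of leaked qubits per share at every positive rate. One GHZ state on $t$ devices breaks it, while no amount of pairwise entanglement does.

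**Larger Sources.** Theorem 7 uses the fact that each source joins two devices, which makes its contraction bounded in Hilbert norm.

**Open problem 1.** Does security at every rate persist when every triple of devices shares a source? What about sources on $o(n)$ devices?

**Sharper Bounds.** For general pairwise networks, our upper and lower exponents differ by a factor of two. Our analysis also keeps $d$ fixed.

**Open problem 2.** What is the exact exponent for pairwise networks, and does security extend to $\Omega(\log n)$ qubits per share?

## References

1. R. Batra, F. Kitagawa, R. Nishimaki, T. Yamakawa. Quantum leakage resilience of Shamir secret sharing. arXiv:2609.37276, 2026.
2. S. Beigi. Sandwiched Rényi divergence satisfies data processing inequality. *J. Math. Phys.* 54, 2013.
3. F. Benhamouda, A. Degwekar, Y. Ishai, T. Rabin. On the local leakage resilience of linear secret sharing schemes. CRYPTO 2018.
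4. L. De Lathauwer, B. De Moor, J. Vandewalle. A multilinear singular value decomposition. *SIAM J. Matrix Anal. Appl.* 21, 2000.
5. I. B. Essayag, A. L. Zabokritskiy (Yohananov). Quantum leakage from Shamir sharing with correlated resources. arXiv:2610.06350, 2026.
6. H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20, 1992.
7. C. Fuchs, C. Caves. Mathematical techniques for quantum communication theory. *Open Syst. Inf. Dyn.* 3, 1995.
8. D. Gavinsky, T. Ito, G. Wang. Shared randomness and quantum communication in the multi-party model. CCC 2013.
9. V. Guruswami, M. Wootters. Repairing Reed–Solomon codes. STOC 2016.
10. P. Montealegre, I. Rapaport, J. Valenzuela. On the limits of quantum multiparty simultaneous communication. arXiv:2609.10289, 2026.
11. H. H. Nguyen. Local leakage resilience of Shamir secret sharing: below half threshold rate. arXiv:2610.17711, 2026.
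12. M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin, N. Brunner. Limits on correlations in networks for quantum and no-signaling resources. *Phys. Rev. Lett.* 123, 2019.
13. A. Shamir. How to share a secret. *Commun. ACM* 22, 1979.
14. Y. Sun, M. Wootters. Improved local leakage resilience of Shamir secret sharing and worst-case optimal polynomial intersection. arXiv:2610.12357, 2026.
15. J. Watrous. *The Theory of Quantum Information*. Cambridge University Press, 2018.
16. C. Zhang, X. Wang, X. Kong. Shamir's secret sharing is locally leakage resilient at any positive reconstruction rate. arXiv:2612.37095, 2026.

## A Proof of Lemma 9

Call a nonzero $P\in\mathcal P_s$ *heavy* if $\|\widehat\Lambda(P)^{uv}\rho^{1/2}\|_2>\zeta$ for some $u,v$. For large $p$, (4) rules out $\lceil3/\zeta^2\rceil$ heavy polynomials for the same pair $(u,v)$. The heavy polynomials $P_1,\dots,P_R$ therefore number at most $d^2\lceil3/\zeta^2\rceil$.

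Put $m=\lceil1/\zeta\rceil$ and define
$$\mathcal B=\Big\{\sum_ja_jP_j:0\le a_j<m\Big\},\qquad\mathcal S=\mathcal B-\mathcal B,\qquad w(P)=\frac{|\mathcal B\cap(\mathcal B+P)|}{|\mathcal B|}.$$
Then $|\mathcal S|\le m^{2R}$, which is bounded by a constant $L$. Also $w(0)=1$, and $w$ vanishes outside $\mathcal S$.

The set $\mathcal B$ is a union of $m$-term progressions with difference $P_j$. Each element of $\mathcal B\setminus(\mathcal B+P_j)$ starts such a progression. For $p>m$, the progressions started by distinct such elements are disjoint and have $m$ elements each. Thus $w(P_j)\ge1-1/m\ge1-\zeta$.

Consider the Fejér-type kernel
$$D(x,y)=\sum_{P\in\mathcal S}w(P)e_p(P(x)-P(y))=\frac1{|\mathcal B|}\Big|\sum_{P\in\mathcal B}e_p(P(x)-P(y))\Big|^2,$$
and set $\Gamma(x)=\mathbb E_yD(x,y)\Lambda(y)$. This has the expansion in part 1. The kernel is nonnegative, and Weil's bound gives $\mathbb E_yD(x,y)\le1+Ls/\sqrt p\le2$. This proves part 2.

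Finally, for $Q\in\mathcal P_s$, Weil's bound gives
$$\big\|\widehat\Gamma(Q)^{uv}-w(Q)\widehat\Lambda(Q)^{uv}\big\|_\infty\le Ls/\sqrt p.$$
With $\Delta=\Lambda-\Gamma$, it follows that
$$\|\widehat\Delta(Q)^{uv}\rho^{1/2}\|_2\le(1-w(Q))\,\|\widehat\Lambda(Q)^{uv}\rho^{1/2}\|_2+Ls/\sqrt p.$$
If $Q$ is zero or heavy, then $1-w(Q)\le\zeta$. Otherwise the norm on the right is at most $\zeta$. In either case, the sum is at most $2\zeta$ for large $p$, proving part 3. $\square$
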